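\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newenvironment{pf}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\sx}[1]{\langle #1\rangle}

\begin{document}

\title{Semilattices, graph complexes \\ and an explicit $\Z_2$-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every finite free $\Z_2$-complex is $\Z_2$-homotopy equivalent to the box
complex of a graph \cite{Csorba} \cite{Ziv}. \v Zivaljevi\'c derived this from
a more general theorem: if $L$ is a free involutive semilattice with ``fat''
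intervals, then the graph complex of its compatibility graph has the
$\Z_2$-homotopy type of $L$. We prove this theorem
(Theorem~\ref{thm_main}) by writing down the equivalence, its inverse and both
homotopies. The equivalence is a join of pairwise minima, and its inverse is a
diagonal map. The proof needs no nerve, fiber or carrier lemma and no appeal
to Bredon's theorem, and it shows that the fatness hypothesis can be dropped.
We also give short proofs that the usual graph complexes of a graph have the
same $\Z_2$-homotopy type, up to one suspension.
\end{abstract}

\section*{Introduction}

Lov\'asz's solution of the Kneser problem \cite{Lovasz} showed that the
topology of a complex built from a graph $G$ can obstruct colorings of $G$.
Many such \emph{graph complexes} have been defined since, see \cite{MatZieg}
and the survey \cite{DanMeu}. Most of them carry a free involution and
represent either one $\Z_2$-homotopy type $\Lambda(G)$ or its suspension
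\cite{Csorba} \cite{CLSW} \cite{Ziv}.

Csorba \cite{Csorba} and, independently, \v Zivaljevi\'c \cite{Ziv} proved that
every finite free $\Z_2$-complex occurs as $\Lambda(G)$. In \cite{Ziv} this is
Theorem~32. It is a consequence of Theorem~31 there, which says that
$\Lambda(G_L)\simeq_{\Z_2}\Delta(L)$ for the compatibility graph $G_L$ of a
free involutive semilattice $L$ with fat intervals. (Fat means that for all
$x<z<y$ the interval $[x,y]$ has an element incomparable with $z$.) The proof
uses fatness to describe the closed vertex sets of $G_L$ as unions of
intervals. It then passes to chain posets and applies the homotopy
complementation theorem, Quillen's fiber theorem and Bredon's theorem. Csorba
treats the case of face posets. He shows that nonempty intersections of vertex
stars in a barycentric subdivision are cones, chooses their apices
equivariantly, and applies a $\Z_2$-carrier lemma twice, the second time with
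carriers taken from the box complexes of auxiliary bipartite graphs. Later
proofs place the result in general theories of $Hom$ complexes \cite{DochSch}
\cite{Matsushita}. A non-equivariant version is proved in \cite{Singh} by
collapses and the nerve lemma.

In this paper the equivalence is given by one formula,
\[
m(A,B)=\bigvee_{a\in A,\ b\in B}\min(a,b),
\]
defined whenever each element of $A$ is comparable with each element of $B$.
The element $m(A,B)$ is comparable with everything in $A\cup B$
(Lemma~\ref{lema_m}). The existence of \emph{some} such element is already the
key to Csorba's argument, and it appears again in \cite{Singh}. What is new
here is that one can be given by a formula which is visibly monotone and
symmetric. Because of this, both homotopies are interpolations inside convex
cells, and they are equivariant by construction. The whole proof consists of
Lemmas \ref{lema_prism} and \ref{lema_m} and the two steps of
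Theorem~\ref{thm_main}. Section~\ref{sec_models}, on which the proof does not
depend, carries the result over to the other models of $\Lambda(G)$.
Section~\ref{sec_hom} applies the same formula to $Hom(K_n,\,\cdot\,)$.

All posets, graphs and complexes are finite and nonempty. We regard a set $V$
as the standard basis of $\R^V$. For $\emptyset\neq A\subseteq V$, the simplex
spanned by $A$ is $\sx{A}$ and its barycenter is $\bar A$. The order complex
$\Delta(P)$ of a poset $P$ is realized as the union $|P|\subset\R^P$ of the
simplices $\sx{\sigma}$ spanned by chains $\sigma$. A map from $P$ to a vector
space extends linearly to $|P|$, and the extension is denoted by the same
letter. In particular a monotone map $P\to Q$ gives a map $|P|\to|Q|$. A
$\Z_2$-equivalence is an equivariant map which has an equivariant inverse up to
equivariant homotopies. Numbered references to \cite{Ziv} follow the arXiv
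version.

\section{Semilattices and box posets}\label{sec_def}

\begin{defn}\label{def_box}
The \emph{box poset} $\B(G)$ of a graph $G$ consists of the pairs $(A,B)$ of
nonempty vertex sets such that each $a\in A$ is adjacent to each $b\in B$. It
is ordered by inclusion in both entries, and its involution is
$(A,B)\mapsto(B,A)$. The $\Z_2$-homotopy type of $|\B(G)|$ is denoted by
$\Lambda(G)$.
\end{defn}

This is the complex $B_{chain}(G)$ of \cite{MatZieg}, one of the models used
to define $\Lambda(G)$ in \cite{Ziv}. It is the face poset of the polyhedral
complex $Hom(K_2,G)$ of \cite{BabKoz}, whose cells are the products
$\sx{A}\times\sx{B}$ with $(A,B)\in\B(G)$. Barycentric subdivision therefore
gives a $\Z_2$-homeomorphism
\begin{equation}\label{eqn_beta}
\beta:|\B(G)|\longrightarrow Hom(K_2,G),\qquad \beta(A,B)=(\bar A,\bar B).
\end{equation}

\begin{defn}\label{def_semi}
As in {\rm\cite{Ziv}}, a poset $L$ is a \emph{semilattice} if
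$\hat L=L\cup\{\hat0,\hat1\}$, with a new minimum and a new maximum, is a
lattice. A \emph{free $I$-semilattice} is a semilattice with a monotone
involution $C$ that fixes no element. Its \emph{compatibility graph} $G_L$ has
vertex set $L$, and $x$ is adjacent to $y$ if $x$ is comparable with $Cy$.
\end{defn}

Adjacency is symmetric because $C$ is a monotone involution. There are no
loops, since each of the inequalities $x\leq Cx$ and $Cx\leq x$ implies the
other.

\section{The prism homotopy}\label{sec_prism}

Our tool is the standard triangulation of a prism over a simplex, as in the
proof of \cite[Theorem 2.10]{Hatcher}. We state it in the form needed here.

\begin{lemma}\label{lema_prism}
Let $P$ be a poset, $Y\subseteq\R^N$, and $f,g:P\to Y$. Suppose that for each
chain $p_0<\dots<p_k$ and each $0\leq j\leq k$, the points
\begin{equation}\label{eqn_prism}
f(p_0),\dots,f(p_j),\ g(p_j),\dots,g(p_k)
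\end{equation}
lie in a convex subset of $Y$. Then $f,g:|P|\to Y$ are homotopic. If a group
acts monotonically on $P$ and linearly on $Y$, and $f$ and $g$ are
equivariant, then so is the homotopy.
\end{lemma}

\begin{pf}
Given $x=\sum t_ip_i$ with $p_0<\dots<p_k$, cut $[0,1]$ into consecutive closed
intervals $I_0,\dots,I_k$ of lengths $t_0,\dots,t_k$. Let $s_i$ be the length
of $I_i\cap[0,s]$ and put
\[
h_s(x)=\sum_i \bigl(s_i\,f(p_i)+(t_i-s_i)\,g(p_i)\bigr).
\]
This is continuous on each simplex, and it does not change when vertices with
$t_i=0$ are omitted. So it is a homotopy from $h_0=g$ to $h_1=f$, equivariant
if the data are. If $s\in I_j$, then $h_s(x)$ is a convex combination of the
points (\ref{eqn_prism}), so it lies in $Y$.
\end{pf}

\section{Every free $\Z_2$-complex is a graph complex}\label{sec_main}

Let $L$ be a semilattice. Call a pair $(A,B)$ of nonempty subsets of $L$
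\emph{linked} if each $a\in A$ is comparable with each $b\in B$. For a linked
pair put
\[
m(A,B)=\bigvee_{a\in A,\ b\in B}\min(a,b)\ \in\ \hat L .
\]
Clearly $m$ is monotone in $A$ and $B$, is symmetric in $A$ and $B$, and
commutes with automorphisms of $L$.

\begin{lemma}\label{lema_m}
The element $m=m(A,B)$ belongs to $L$ and is comparable with every
$x\in A\cup B$.
\end{lemma}

\begin{pf}
By symmetry let $x\in A$. If $x<b$ for some $b\in B$, then
$x=\min(x,b)\leq m$. Otherwise $\min(a,b)\leq b\leq x$ for all $a\in A$ and
$b\in B$, so $m\leq x$. A maximal element of $A\cup B$ falls under the second
case, so $m\neq\hat1$. Also $m\neq\hat0$, since $m$ is a nonempty join of
elements of $L$.
\end{pf}

\begin{thm}\label{thm_main}
For every free $I$-semilattice $L$, the monotone map
\[
\B(G_L)\longrightarrow L,\qquad (A,B)\longmapsto m(A,CB),
\]
is a $\Z_2$-equivalence. Hence $\Lambda(G_L)$ is the $\Z_2$-homotopy type of
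$\Delta(L)$.
\end{thm}

\begin{pf}
Applying $C$ to the second entry identifies $\B(G_L)$ with the poset $P$ of
linked pairs, and $Hom(K_2,G_L)$ with
\[
X=\bigcup_{(A,B)\in P}\sx{A}\times\sx{B}\ \subset\ \R^L\times\R^L .
\]
The involutions become $(A,B)\mapsto(CB,CA)$ and $(u,v)\mapsto(Cv,Cu)$, and
(\ref{eqn_beta}) becomes a $\Z_2$-homeomorphism $\beta:|P|\to X$ given by the
same formula. The monotone map $m:P\to L$ is equivariant. Since a chain is
linked with itself, there is also the equivariant diagonal map
\[
d:|L|\longrightarrow X,\qquad d(u)=(u,u).
\]
We show that $d$ is a $\Z_2$-homotopy inverse of $r=m\circ\beta^{-1}:X\to|L|$.

\smallskip\noindent
\emph{Step 1: $r\circ d\simeq_{\Z_2}1$.}
Let $\sigma$ be a chain in $L$. If $A,B\subseteq\sigma$ then
$m(A,B)\in\sigma$, so $r$ maps the cell $\sx{\sigma}\times\sx{\sigma}$ into
$\sx{\sigma}$. Thus $r\circ d$ maps each simplex of $|L|$ into itself, and the
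straight-line homotopy joins it equivariantly to the identity.

\smallskip\noindent
\emph{Step 2: $d\circ r\simeq_{\Z_2}1$.}
It suffices to apply Lemma~\ref{lema_prism} to the maps
$\beta,\,d\circ m:P\to X$. Take a chain $p_0<\dots<p_k$ in $P$, with
$p_i=(A_i,B_i)$, and fix $j$. The set
\[
M=\{m(p_j),\dots,m(p_k)\}
\]
is a chain, because $m$ is monotone. By Lemma~\ref{lema_m}, for $i\geq j$ the
element $m(p_i)$ is comparable with everything in
$A_i\cup B_i\supseteq A_j\cup B_j$. Hence the pair $(A_j\cup M,\,B_j\cup M)$ is
linked. Its cell $\sx{A_j\cup M}\times\sx{B_j\cup M}$ is a convex subset of $X$
which contains $\beta(p_i)$ for $i\leq j$ and $d(m(p_i))$ for $i\geq j$, as
required.
\end{pf}

\begin{cor}[\cite{Csorba} \cite{Ziv}]\label{cor_univ}
For each finite, free simplicial $\Z_2$-complex $K$ there is a simple graph $G$
such that $\Lambda(G)$ is the $\Z_2$-homotopy type of $K$.
\end{cor}

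\begin{pf}
Let $L$ be the poset of nonempty faces of $K$. It is a semilattice, with meets
given by intersection. No face is invariant, since its barycenter would be a
fixed point. As $\Delta(L)$ is the barycentric subdivision of $K$, we can take
$G=G_L$.
\end{pf}

Polyhedral and regular $CW$-complexes reduce to this case by barycentric
subdivision. Fatness was not used in Theorem~\ref{thm_main}, but the
semilattice hypothesis cannot be omitted.

\begin{exmp}
Let $L=\{a,Ca,b,Cb\}$, where each of $a,Ca$ lies below each of $b,Cb$ and there
are no other relations. Then $|L|$ is a circle, while $G_L=K_4$ and
$Hom(K_2,K_4)$ is a $2$-sphere.
\end{exmp}

\section{Other models of the graph complex}\label{sec_models}

We now show that Theorem~\ref{thm_main} holds for every model of $\Lambda(G)$
considered in \cite{Ziv}. The statements of this section are those of
\cite[Sections 3--5]{Ziv}, see also \cite{Csorba} \cite{CLSW} \cite{MatZieg}.
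The maps are known as well. We check them directly, so that the theorems of
Quillen and Bredon are not needed here either.

If $f\leq g$ are monotone maps $P\to Q$, then the points (\ref{eqn_prism}) form
a chain. So Lemma~\ref{lema_prism} contains the order homotopy theorem
\cite{Quillen}, and gives the following.

\begin{cor}\label{cor_order}
Let $\varphi:P\to Q$ and $\psi:Q\to P$ be monotone. If each of $\varphi\psi$
and $\psi\varphi$ is either $\leq$ or $\geq$ the identity, then $\varphi$ and
$\psi$ are homotopy equivalences. If they commute with monotone involutions of
$P$ and $Q$, they are $\Z_2$-equivalences.
\end{cor}

\begin{defn}[\cite{Ziv}]
A \emph{$WI$-poset} is a poset $P$ with an antitone map $N:P\to P$ such that
$x\leq N^2x$ for all $x$. Its \emph{Lov\'asz poset} is
$\Lo=\{x\mid N^2x=x\}$, with the involution $N$. Its \emph{box poset} is
$\B(P)=\{(x,y)\in P\times P\mid x\leq Ny\}$, with the involution
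$\omega(x,y)=(y,x)$. For a poset $S\supseteq P$ and a new minimum $\hat0$, put
\[
\B_S(P)=\B(P)\cup(S\times\{\hat0\})\cup(\{\hat0\}\times S),\qquad
\B_{ex}(P)=\B_P(P).
\]
\end{defn}

The axioms give $N^3=N$ and $x\leq Ny\Leftrightarrow y\leq Nx$. Let $Int(\Lo)$
be the poset of intervals $[x,z]$ of $\Lo$ under reverse inclusion, and
$Chain(\Lo)$ the poset of its nonempty chains. Both have involutions induced by
$N$.

\begin{prop}\label{prop_lov}
The posets $\B(P)$, $\B(\Lo)$, $Int(\Lo)$, $\Lo$ and $Chain(\Lo)$ are
$\Z_2$-homotopy equivalent. The first projection $\B(P)\to P$ is a homotopy
equivalence.
\end{prop}

\begin{pf}
The retractions $x\mapsto N^2x$ and $(x,y)\mapsto(N^2x,N^2y)$ are monotone and
$\geq$ the identity. By Corollary~\ref{cor_order}, $\Lo\subseteq P$ is a
homotopy equivalence and $\B(\Lo)\subseteq\B(P)$ is a $\Z_2$-equivalence. The
map $(x,y)\mapsto[x,Ny]$ is a $\Z_2$-isomorphism $\B(\Lo)\to Int(\Lo)$, and
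$|Chain(\Lo)|$ is the barycentric subdivision of $|\Lo|$.

The equivariant map $\mu:|Int(\Lo)|\to|\Lo|$ given by $[x,z]\mapsto(x+z)/2$ is
Walker's homeomorphism \cite{Walker}. To see that it is one, regard a point of
an order complex as a nondecreasing step function on $[0,1]$, up to its values
at finitely many points, which takes the value $p_i$ on the interval $I_i$ of
Lemma~\ref{lema_prism}; cf.\ \cite{Drinfeld}. Then $\mu$ sends
$t\mapsto[x(t),z(t)]$ to the step function $q$ with $q(t/2)=x(t)$ and
$q(1-t/2)=z(t)$. So $\mu$ is a continuous bijection of compact Hausdorff
spaces.

Finally, a straight-line homotopy joins $\mu$ to the map $[x,z]\mapsto x$. Thus
the projection $\B(\Lo)\to\Lo$ is a homotopy equivalence, and by the first
paragraph so is $\B(P)\to P$.
\end{pf}

\begin{prop}\label{prop_ex}
The inclusion $\B(P)\subset\B_{ex}(P)$ is a $\Z_2$-equivalence. If $S$ is
contractible, then $|\B_S(P)|$ is $\Z_2$-homotopy equivalent to the suspension
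of $|\B(P)|$, with the involution that extends $\omega$ and exchanges the
poles.
\end{prop}

\begin{pf}
Put $Z=|\B(P)|$. For a $CW$-pair $(W,Z)$, let $D(W)$ consist of two copies of
$W$ glued along $\omega:Z\to Z$, with $\Z_2$ exchanging the copies. A homotopy
equivalence between two such spaces $W$ which is the identity on $Z$ is a
homotopy equivalence rel $Z$ \cite[Proposition 0.19]{Hatcher}. Hence it induces
a $\Z_2$-equivalence of their doubles.

Take $W=|\B(P)\cup(S\times\{\hat0\})|$. Then $|\B_S(P)|=D(W)$, because
$(s,\hat0)$ and $(\hat0,s')$ are never comparable. Since
$(x,\hat0)\leq(x,y)$, the first projection $W\to|S|$ is a homotopy equivalence
by Corollary~\ref{cor_order}. If $S=P$, Proposition~\ref{prop_lov} now shows
that $Z\subset W$ is a homotopy equivalence, and $D(Z)=Z$. If $S$ is
contractible, then so is $W$. The inclusion $Z\subset W$ then extends to a
homotopy equivalence $Cone(Z)\to W$, and $D(Cone(Z))$ is the suspension.
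\end{pf}

Let $G$ be a simple graph with at least one edge. The nonempty vertex sets
that have a common neighbor form a $WI$-poset $P_G$, in which $NA$ is the set
of common neighbors of $A$. Here $\B(P_G)=\B(G)$, and $\Lo$ gives the Lov\'asz
complex $L(G)$. The poset $\B_{ex}(P_G)$ is the face poset of the box complex
$B(G)$ of \cite{MatZieg}. If $S$ consists of all nonempty vertex sets, then
$\B_S(P_G)$ is the face poset of their complex $B_0(G)$.

Three complexes from \cite{MatZieg} remain. The faces of $B_{edge}(G)$ are the
nonempty sets $F$ of ordered pairs of vertices whose projections satisfy
$(pr_1F,pr_2F)\in\B(G)$. The other two are defined when $G$ is the Kneser graph
of a family $\mathcal{F}$ of nonempty subsets of $[n]$, so that adjacency means
disjointness. They are the posets of pairs $(U,U')$ of disjoint subsets of
$[n]$ in which both sets, for $B^{KG}_{chain}(\mathcal{F})$, or at least one
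set, for $B^{KG}_{Sark}(\mathcal{F})$, contain a member of $\mathcal{F}$.

\begin{cor}\label{cor_models}
The complexes $L(G)$, $B(G)$, $B_{edge}(G)$ and $B^{KG}_{chain}(\mathcal{F})$
have the $\Z_2$-homotopy type $\Lambda(G)$. The complexes $B_0(G)$ and
$B^{KG}_{Sark}(\mathcal{F})$ have the $\Z_2$-homotopy type of its suspension.
\end{cor}

\begin{pf}
For $L(G)$, $B(G)$ and $B_0(G)$ use Propositions \ref{prop_lov} and
\ref{prop_ex}. For $B_{edge}(G)$ apply Corollary~\ref{cor_order} to
$F\mapsto(pr_1F,pr_2F)$ and $(A,B)\mapsto A\times B$. For the last two
complexes apply it to
\[
\textstyle (A,B)\mapsto(\bigcup A,\,\bigcup B),\qquad
(U,U')\mapsto(\mathcal{F}\cap2^U,\ \mathcal{F}\cap2^{U'}).
\]
These maps compare $\B(G)$ with $B^{KG}_{chain}(\mathcal{F})$, and the face
poset of $B_0(G)$ with $B^{KG}_{Sark}(\mathcal{F})$.
\end{pf}

\section{Complexes $Hom(K_n,G)$}\label{sec_hom}

Let $Comp(L)$ be the graph on a semilattice $L$ in which comparable elements
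are adjacent, so that every vertex has a loop. The complex
$Hom(K_n,Comp(L))$ is the union of the cells
$\sx{A_1}\times\dots\times\sx{A_n}$ such that $(A_i,A_j)$ is linked for all
$i\neq j$. When $L$ is the face poset of a simplicial complex, Dochtermann
\cite{Doch} conjectured that it is homotopy equivalent to $|L|$. This was
proved in \cite{DochSch} and again in \cite{Singh}. The argument of
Section~\ref{sec_main} gives an equivariant form for all semilattices.

\begin{prop}
For $n\geq2$ the diagonal map $|L|\to Hom(K_n,Comp(L))$ is an
$S_n\times Aut(L)$-homotopy equivalence, where $S_n$ acts trivially on $L$.
\end{prop}

\begin{pf}
Put $m(A_1,\dots,A_n)=\bigvee\min(a_1,\dots,a_n)$, the join being taken over
all choices $a_i\in A_i$. Let $x\in A_i$. If every $A_j$ with $j\neq i$ has an
element larger than $x$, then $x$ is one of the minima and $x\leq m$. Otherwise
all elements of some $A_j$ are $\leq x$, and $m\leq x$. As $n\geq2$, a maximal
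element of $\bigcup A_i$ falls under the second case. So Lemma~\ref{lema_m}
holds for $n$ sets. The map $m$ is monotone and equivariant, and Steps 1 and 2
of Theorem~\ref{thm_main} apply with $n$ factors in place of two.
\end{pf}

\end{document}
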